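\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{subproof}{\par\noindent\textsl{Proof of Claim~\theclaim.} }{$\,\triangleleft$\par\medskip}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\sep}{\operatorname{sep}}

\title{Solving the Canonical Representation Problem for Circular-Arc and Circle Graphs in Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a canonical arc model of an arbitrary circular-arc graph can be
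computed in logarithmic space; that is, the model depends only on the
isomorphism type of the graph. Recognition and isomorphism testing of
circular-arc graphs are therefore in logspace. This was previously known only
for subclasses, such as proper, concave-round, Helly, and $C_4$-free
circular-arc graphs. The algorithm works for all intersection matrices of arc
systems.

Using it as a subroutine, we obtain the same result for circle graphs, the
intersection graphs of chords. Along the way, we compute the split
decomposition of any connected graph in logspace. For both classes, the
isomorphism problem is logspace-complete.
\end{abstract}

\section{Introduction}

A \emph{representation} of a graph $G$ assigns a set $\rho(v)$ to each vertex
$v$ so that two distinct vertices are adjacent exactly when their sets meet.
The family of these sets, with the vertex names forgotten, is a \emph{model}
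of~$G$. Arcs of a circle give the \emph{circular-arc (CA) graphs}, and chords
give the \emph{circle graphs}. Both classes contain the \emph{proper
circular-arc (PCA) graphs}, which have an arc model where no arc includes
another. The \emph{canonical representation problem} for a class asks for a
representation of a given graph from the class, with the requirement that
isomorphic inputs yield the same model.

K\"obler, Kuhnert, and Verbitsky~\cite{KKV-pca} solved this problem in logspace
for PCA graphs and for the larger class of concave-round graphs. They pointed
out the extension to all CA graphs as a challenge. We obtain this extension
(Theorem~\ref{thm:CA}), and we also solve the problem in logspace for all
circle graphs (Theorem~\ref{thm:circle}). In particular, both classes can be
recognized and tested for isomorphism in logspace. The bound is best possible
in the sense that both isomorphism problems are logspace-complete.

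Our main tool is a canonical representation algorithm for \emph{intersection
matrices}, which prescribe the mutual position of every two arcs. If we know
which arcs pass through some point of the circle, we can replace them with
their complements and obtain a system of intervals, and the interval case is
solved in~\cite{KKV-helly}. The difficulty, isolated by
Chandoo~\cite{Cha18}, is to find such a \emph{flip set} of arcs without
breaking the symmetry of the input. We take the point between two consecutive
extreme points whose arcs belong to different maximal modules of the overlap
graph. The arcs through this point are then determined by the two extreme
points and one more bit. The only exception is an overlap graph with
disconnected complement, and there the matrix falls into independent pieces.

A circle graph tells us which chords cross, but not on which side of a chord
the remaining chords lie. We recover this information in logspace for graphs
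that are prime with respect to the split decomposition. It amounts to an
intersection matrix, so the algorithm for arcs applies.

\subparagraph*{Comparison with previous work.}\mbox{}

\smallskip
\emph{Circular-arc graphs.}\quad
Logspace algorithms for canonical representation are known for interval
graphs~\cite{KKLV}, PCA and concave-round graphs~\cite{KKV-pca}, and Helly CA
graphs~\cite{KKV-helly}. Chandoo~\cite{Cha18} extended the last result to
$\Delta$-uniform CA graphs, a class that also contains all CA graphs without
induced 4-cycles. For general CA graphs he gave an algorithm using space
$O(k+\log n)$, where $k$ counts certain ambiguous vertices~\cite{Cha16}. As for
time, McConnell~\cite{McC} recognizes CA graphs in linear time, and
Krawczyk~\cite{Kra} canonizes them in linear time by means of a description of
all their normalized models. These algorithms do not give a logarithmic space
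bound, and we are not aware of any earlier polylogarithmic space bound for
isomorphism of CA graphs.

The study of arc models through the modules of the overlap graph goes back to
Hsu~\cite{Hsu}. His isomorphism test is incorrect~\cite{Cur}, and the approach
was repaired in~\cite{Kra}. We share this starting point but need only the top
level of the modular decomposition. Flipping arcs in a matrix is due to
McConnell~\cite{McC}, and its use for canonization to~\cite{KKV-helly,Cha18}.

\medskip
\emph{Circle graphs.}\quad
Polynomial-time recognition algorithms were found by Naji~\cite{Naji},
Bouchet~\cite{Bou}, and Gabor, Supowit, and Hsu~\cite{GSH}, and a linear-time
one by Paul and Rutter~\cite{PR}. Naji's test is a system of linear equations
over $\mathbb{F}_2$ (see also~\cite{GL}), and hence runs in $\mathsf{NC}^2$.
Our equations are of the same kind, but each has only two unknowns. Kalisz,
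Klav\'ik, and Zeman~\cite{KKZ}, following Hsu~\cite{Hsu}, canonize circle graphs
in almost linear time by canonizing the split decomposition, and we keep to this
plan. The split decomposition has linear-time and parallel
algorithms~\cite{Dah}, and the modular decomposition is computable in
logspace~\cite{Gru}. We know of no earlier logspace algorithm for the split
decomposition, or for recognition or isomorphism of circle graphs.

\section{Basic definitions}\label{s:defs}

We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a
vertex, $G[U]$ for an induced subgraph, and $\overline G$ for the complement
of~$G$. We set $e(u,v)=1$ if $u$ and $v$ are adjacent and $e(u,v)=0$ otherwise;
in particular, $e(v,v)=0$. Bits are added modulo~2. A vertex $v$ is
\emph{universal} if $N[v]=V(G)$, and $u,v$ are \emph{twins} if $N[u]=N[v]$.
A \emph{canonical labeling} numbers the vertices of each input graph so that
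isomorphic inputs become equal.

A set $M\subseteq V(G)$ is a \emph{module} if every vertex outside $M$ is
adjacent to all of $M$ or to none of it. We use the following elementary facts.
The intersection of two modules is a module, and so is their union if they
intersect. If $M$ and $M'$ are modules and $M'\not\subseteq M$, then
$M\setminus M'$ is a module. If $M$ is a module, then every module of $G[M]$ is
a module of~$G$.

Relate two edges $ux$ and $uy$ if $x$ and $y$ are non-adjacent. The classes of
the equivalence relation generated in this way are the \emph{edge classes}
of~$G$.

\begin{proposition}[Gallai \cite{Gal}]\label{prop:gallai}
Let $G$ have at least two vertices, and let both $G$ and $\overline G$ be
connected. Then the maximal modules different from $V(G)$ form a partition of
$V(G)$, and the edges that join different parts form a single edge class.
\end{proposition}

We call this partition the \emph{Gallai partition} of~$G$. If $G$ or
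$\overline G$ is disconnected, the Gallai partition consists of the connected
components of the disconnected graph. In all cases there are at least two parts,
and they are modules.

Logspace-computable functions are closed under composition, and undirected
connectivity is in logspace by Reingold's theorem~\cite{Rei}. Hence connected
components, edge classes, and spanning trees are computable in logspace. By
traversing a spanning tree, we can list the vertices of a connected graph,
starting from any given vertex, so that every initial segment induces a
connected subgraph.

A \emph{parity system} is a system of equations $\xi+\eta=c$ over
$\mathbb{F}_2$, where $\xi,\eta$ are unknowns and $c$ is a constant. It can be
tested for solvability and solved in logspace: each equation joins the
assignments $(\xi,i)$ and $(\eta,i+c)$, and it remains to inspect the
components of the resulting graph. If the equations link all the unknowns
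together, a solvable system has exactly two solutions, which are complementary.

We describe representation algorithms for inputs from the class in question.
On an arbitrary input, we can run such an algorithm with its time and space
bounds enforced and verify the output. Thus it also recognizes the class.

\subparagraph*{Roadmap.}
Section~\ref{s:matrices} treats intersection matrices, and Section~\ref{s:CA}
derives the result on CA graphs. The rest of the paper concerns circle graphs.
In Section~\ref{s:splits} we compute the split decomposition, in
Section~\ref{s:prime} we represent its prime pieces using
Section~\ref{s:matrices}, and in Section~\ref{s:circle} we put the pieces
together canonically.

\section{Canonical arc representations of matrices}\label{s:matrices}

Let $\rho$ assign to each $u\in V$ an arc that runs clockwise from $u^0$
to~$u^1$, and let all these \emph{extreme points} be distinct. The
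\emph{intersection matrix} of $\rho$ is defined for $u\ne x$ by
\[
 \mu(u,x)=\bigl|\{u^0,u^1\}\cap\rho(x)\bigr| .
\]
The pair $(\mu(u,x),\mu(x,u))$ is $(0,0)$ if the two arcs are disjoint, $(2,0)$
or $(0,2)$ if they are nested, and $(2,2)$ if they together cover the circle.
In the remaining case it is $(1,1)$, and the arcs are said to \emph{overlap}.
We call $\mu$ a \emph{CA matrix} and $\rho$ a \emph{representation} of~$\mu$.
If some representation leaves a point of the circle uncovered, $\mu$ is an
\emph{interval matrix}.

The elements of $V$ may be colored, and isomorphisms must then preserve
colors. The \emph{model} given by $\rho$ is the set of its colored arcs, with
the extreme points numbered $1,\dots,2|V|$ clockwise.

\begin{theorem}\label{thm:matrices}
There is a logspace algorithm that solves the canonical representation problem
for colored CA matrices.
\end{theorem}

We reduce this to the following special case. It was proved
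in~\cite[Theorem~5.5]{KKV-helly}, and the version with colors is given
in~\cite[Section~3]{Cha18}.

\begin{proposition}\label{prop:interval}
There is a logspace algorithm that computes a representation of a colored
interval matrix by intervals, so that isomorphic inputs yield the same model.
\end{proposition}

To \emph{flip} an arc means to exchange its two extreme points. Flipping the
arcs of a set $X\subseteq V$ turns $\mu$ into the matrix $\mu^X$ with
$\mu^X(u,x)=2-\mu(u,x)$ for $x\in X$ and $\mu^X(u,x)=\mu(u,x)$ for $x\notin X$.
We call $X$ a \emph{flip set} if $\mu^X$ is an interval matrix. This can be
tested in logspace by Proposition~\ref{prop:interval}. In any representation
of $\mu$, the arcs through a given non-extreme point form a flip set.

Given a flip set $X$, extend the color of each $u\in V$ by a bit telling
whether $u\in X$. Apply Proposition~\ref{prop:interval} to $\mu^X$ with these
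colors, and flip the arcs of $X$ back. This gives, in logspace, a
representation $\rho_X$ of~$\mu$. Denote its model, with the extended colors, by
$\code(\mu,X)$. By construction,
\begin{equation}\label{eq:code}
 \code(\mu,X)=\code(\mu',X')\iff(\mu,X)\cong(\mu',X'),
\end{equation}
where an isomorphism of pairs is an isomorphism from $\mu$ to $\mu'$ that takes
$X$ onto~$X'$. So, in order to prove Theorem~\ref{thm:matrices}, it is enough to
compute a flip set $X$ such that $\code(\mu,X)$ depends only on the isomorphism
type of~$\mu$.

The \emph{overlap graph} $O$ of $\mu$ has vertex set $V$, and $ux$ is an edge
if $\mu(u,x)=1$. For distinct $x,y$ that are non-adjacent in $O$, set
$d(x,y)=1$ if $\mu(x,y)=\mu(y,x)$ and $d(x,y)=0$ otherwise. For a
representation $\rho$ and an edge $ux$ of $O$, let $b_\rho(u,x)$ be the unique
bit $i$ with $u^i\in\rho(x)$.

\begin{lemma}\label{lem:eqs}
For every representation $\rho$ of $\mu$, the function $b=b_\rho$ satisfies
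\begin{align}
 b(u,x)+b(x,u)&=1 &&\text{for } ux\in E(O),\label{eq:b1}\\
 b(u,x)+b(u,y)&=d(x,y) &&\text{for } ux,uy\in E(O),\ x\ne y,\ xy\notin E(O).
 \label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
Of two overlapping arcs, exactly one ends inside the other, which
gives~\eqref{eq:b1}. In~\eqref{eq:b2}, each of $\rho(x)$ and $\rho(y)$ contains
exactly one extreme point of~$\rho(u)$. These points coincide if the two arcs
are nested. They differ if the arcs are disjoint or cover the circle.
\end{proof}

We now prove Theorem~\ref{thm:matrices}. Assume that $|V|\ge2$, and fix a
representation $\rho$ of $\mu$ for the analysis. There are two cases.

\subparagraph*{Overlap graphs with connected complement.}
Let $E_0$ be the set of edges of $O$ that join different parts of its Gallai
partition. If $O$ is disconnected, then $E_0=\emptyset$. Otherwise $E_0$ is an
edge class by Proposition~\ref{prop:gallai}. It then covers all vertices,
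because $O$ is connected and the parts are modules, whereas any other edge
class stays within one part. In either case we can find $E_0$ in logspace.

Consider the parity system formed by those equations \eqref{eq:b1}
and~\eqref{eq:b2} whose unknowns belong to edges in~$E_0$. If $E_0$ is empty,
it has just the empty solution. Otherwise its equations link all the unknowns,
so it has two solutions. For a solution $b$, an element $u\in V$, and a
bit~$i$, define
\[
 Y_b(u,i)=\{x\ne u:\mu(u,x)=2\}\cup\{x: ux\in E_0,\ b(u,x)=i\}.
\]
A \emph{candidate} is a set of the form $Y_b(u,i)\cup Y_b(w,j)$. There are at
most $8|V|^2$ candidates, and they can be listed in logspace.

\begin{lemma}\label{lem:candidate}
At least one candidate is a flip set.
\end{lemma}

\begin{proof}
The Gallai partition has at least two parts. Going around the circle, we
therefore meet two consecutive extreme points $u^i$ and $w^j$ such that $u$ and
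$w$ are in different parts. Let $t$ be a point between them, and let $b$ be the
restriction of $b_\rho$ to~$E_0$. We show that
$Y_b(u,i)\cup Y_b(w,j)=\{x:t\in\rho(x)\}$.

If $x\in Y_b(u,i)$, then $x\ne u$ and $u^i\in\rho(x)$. No extreme point of
$\rho(x)$ separates $u^i$ from $t$, so $t\in\rho(x)$. The same applies to
$Y_b(w,j)$.

Conversely, let $t\in\rho(x)$. The part containing $x$ misses $u$ or $w$; say,
it misses~$u$. Then $x\ne u$, and hence $u^i\in\rho(x)$. Thus either
$\mu(u,x)=2$, or $ux$ is an edge of $O$ with $b_\rho(u,x)=i$. Such an edge joins
different parts and so belongs to~$E_0$. In both cases $x\in Y_b(u,i)$.
\end{proof}

Among the candidates that are flip sets, we choose a set $X$ for which
$\code(\mu,X)$ is lexicographically least. An isomorphism between two matrices
maps the candidates of one onto the candidates of the other. By~\eqref{eq:code},
the least code is the same for both.

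\subparagraph*{Overlap graphs with disconnected complement.}
Let $C_1,\dots,C_k$, where $k\ge2$, be the components of $\overline O$, and let
$\mu_i$ be the restriction of $\mu$ to~$C_i$. All entries of $\mu$ between
different components are equal to~1. For each $i$, consider the parity system
\[
 s(x)+s(y)=d(x,y)\qquad(x,y\in C_i,\ xy\in E(\overline O)).
\]
Take any $v\notin C_i$. By~\eqref{eq:b2}, $s(x)=b_\rho(v,x)$ is a solution. As
$C_i$ is connected in $\overline O$, there are exactly two solutions. They are
the characteristic functions of the sets $\{x\in C_i:v^0\in\rho(x)\}$ and
$\{x\in C_i:v^1\in\rho(x)\}$. We call these two complementary sets the
\emph{halves} of~$C_i$. They are flip sets of $\mu_i$, they are computable in
logspace, and as an unordered pair they are determined by~$\mu_i$.

\begin{lemma}\label{lem:halves}
If $X_i$ is a half of $C_i$ for each $i$, then $X=X_1\cup\dots\cup X_k$ is a
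flip set of~$\mu$.
\end{lemma}

\begin{proof}
Let $X_i$ consist of the arcs of $C_i$ that contain $v^j$, where $v\notin C_i$.
After flipping them, no arc of $C_i$ contains $v^j$, and all of them contain
$v^{1-j}$. So $\mu_i^{X_i}$ is represented by intervals with a common point.
Their extreme points form a sequence $L_iR_i$, where $L_i$ consists of the
start points and $R_i$ of the end points. In the sequence
$L_1\cdots L_kR_1\cdots R_k$, any two intervals from different components
overlap. Hence this sequence represents~$\mu^X$.
\end{proof}

For each $i$, we choose the half $X_i$ with the smaller value of
$\code(\mu_i,X_i)$, breaking ties arbitrarily. Suppose that $\mu'\cong\mu$.
Number the components for $\mu'$ so that $\mu'_i\cong\mu_i$, and let $X'_i$ be
the halves chosen for~$\mu'$. Then $\code(\mu_i,X_i)=\code(\mu'_i,X'_i)$, and
\eqref{eq:code} gives an isomorphism from $(\mu_i,X_i)$ to $(\mu'_i,X'_i)$ for
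each~$i$. Since all entries between different components are~1, the union of
these maps is an isomorphism from $(\mu,X)$ to $(\mu',X')$. Therefore
$\code(\mu,X)=\code(\mu',X')$. This completes the proof of
Theorem~\ref{thm:matrices}.

\section{Canonical arc representations of CA graphs}\label{s:CA}

\begin{theorem}\label{thm:CA}
The canonical arc representation problem for the class of all CA graphs is
solvable in logspace. The model can be required to be proper for every PCA
input.
\end{theorem}

Graphs are linked to matrices by normalized models. Let $G$ have neither twins
nor universal vertices. Define the matrix $\mu_G$ by letting
$(\mu_G(u,v),\mu_G(v,u))$ be
\begin{itemize}
\item $(0,0)$ if $u$ and $v$ are non-adjacent;
\item $(2,0)$ if $N[u]\subsetneq N[v]$, and $(0,2)$ if $N[v]\subsetneq N[u]$;
\item $(2,2)$ if $u$ and $v$ are adjacent and no vertex outside $N[u]$ is equal
or adjacent to a vertex outside $N[v]$;
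\item $(1,1)$ otherwise.
\end{itemize}

\begin{proposition}[Hsu {\cite[Corollary 2.3]{Hsu}}]\label{prop:hsu}
If $G$ is a CA graph without twins and universal vertices, then $\mu_G$ is a CA
matrix.
\end{proposition}

This standard fact is not affected by the errors in the later parts
of~\cite{Hsu}; see also \cite[Section~2]{Cha18} and~\cite{Kra}.

\begin{proof}[Proof of Theorem~\ref{thm:CA}]
Delete the universal vertices of the input graph~$G$. From each remaining class
of twins keep one vertex, and color it with the size of the class. The resulting
colored graph $G_0$ has no twins and no universal vertices, and its isomorphism
type is determined by that of~$G$. We compute $\mu_{G_0}$ and apply
Theorem~\ref{thm:matrices}, which is possible by Proposition~\ref{prop:hsu}.
A representation of $\mu_{G_0}$ is also a representation of~$G_0$. We give each
deleted twin the arc of its representative and each universal vertex the whole
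circle. The resulting multiset of arcs is determined by the canonical colored
model of $\mu_{G_0}$ and the number of universal vertices.

For the second assertion, first run the algorithm of~\cite{KKV-pca}, which
outputs a canonical proper representation for every PCA graph. Use the
procedure above only if no proper representation is obtained.
\end{proof}

The isomorphism problem is hard for logspace already on interval
graphs~\cite{KKLV}, so we have the following consequence.

\begin{corollary}
CA graphs are recognizable in logspace, and their isomorphism problem is
logspace-complete.
\end{corollary}

\section{Computing the split decomposition}\label{s:splits}

Let $G$ be a connected graph on vertex set~$V$. For $A\subseteq V$, let
$\partial A$ be the set of vertices in $A$ with a neighbor outside~$A$.
A partition $(A,B)$ of $V$ into non-empty sets is a \emph{split} if every vertex
of $\partial A$ is adjacent to every vertex of~$\partial B$. We call $G$
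\emph{prime} if $|V|\ge5$ and every split has a one-element side. Complete
graphs and stars are \emph{degenerate}. A split $(A,B)$ is \emph{strong} if
there is no split both sides of which meet both $A$ and~$B$.

Consider a tree with leaf set~$V$. The \emph{branches} at an inner node $t$ are
the leaf sets of the components that remain after deleting~$t$. The
\emph{quotient} $G_t$ has the branches as vertices, two of them being adjacent
if an edge of $G$ joins them.

\begin{proposition}[Cunningham \cite{Cun}; see also \cite{GP}]\label{prop:cun}
Let $G$ be connected and $|V|\ge3$. There is a unique tree $T_G$ with leaf set
$V$ and inner nodes of degree at least~3 whose edges correspond to the strong
splits of~$G$. Each quotient $G_t$ is prime or degenerate. The splits of $G$ are
exactly the partitions given by the edges of $T_G$ and those obtained by dividing
the branches at a node with degenerate quotient into two groups.
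\end{proposition}

We call a node prime or degenerate according to its quotient. Let $B$ and $B'$
be different branches at $t$, and let $u\in B$ and $v\in B'$. Applying the
definition of a split first to $B$ and then to $B'$, we see that
\begin{equation}\label{eq:adj}
 uv\in E(G)\iff u\in\partial B,\ v\in\partial B',\text{ and }BB'\in E(G_t).
\end{equation}
In particular, $G_t$ is isomorphic to an induced subgraph of~$G$.

Root $T_G$ at a leaf $r$, and write $A_t$ for the set of leaves below a node
$t\ne r$. The vertices of $G_t$ are then identified with the children of $t$
and one more vertex $*$, which stands for the branch containing~$r$. For a
child $s$ of $t$, \eqref{eq:adj} gives
\begin{equation}\label{eq:front}
 A_s\cap\partial A_t=
 \begin{cases}\partial A_s&\text{if $s$ is adjacent to $*$ in $G_t$,}\\
 \emptyset&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:adj} and~\eqref{eq:front}, the tree and its quotients
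determine~$G$.

\begin{theorem}\label{thm:split}
The tree $T_G$ and its quotients are computable in logspace.
\end{theorem}

For $P,Q\subseteq V$, let $\sep(P,Q)$ say that $G$ has a split $(A,B)$ with
$P\subseteq A$ and $Q\subseteq B$. As in~\cite{Cun}, deciding this leads to a
directed reachability problem. The point of the next lemma is that the digraphs
that arise are very special.

\begin{lemma}\label{lem:sep}
Given $G$, $P$, and $Q$, we can decide $\sep(P,Q)$ in logspace.
\end{lemma}

\begin{proof}
We try all ordered pairs $(a,b)$ of adjacent vertices. A partition $(A,B)$ with
$a\in A$ and $b\in B$ is a split if and only if $e(x,y)=e(x,b)e(y,a)$ for all
$x\in A$ and $y\in B$. Define a digraph $D$ on $V$ that has an edge $x\to y$,
for $x\ne y$, whenever $e(x,y)\ne e(x,b)e(y,a)$. The condition then says that no
edge of $D$ leaves~$A$. So we have to check that no vertex of $Q\cup\{b\}$ is
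reachable in $D$ from $P\cup\{a\}$.

Call $(e(x,a),e(x,b))$ the \emph{type} of~$x$. We have
$e(x,b)e(y,a)\ne e(y,b)e(x,a)$ exactly when the types of $x$ and $y$ are distinct
and both different from $(0,0)$. For such a pair, $D$ has exactly one of the
edges $x\to y$ and $y\to x$. For any other pair, it has both or neither.

Contract the connected components of the undirected graph formed by the two-way
edges. This preserves reachability. A component containing only vertices of type
$(0,0)$ becomes isolated, and we discard it. Two of the remaining components are
non-adjacent exactly when all their vertices of non-zero type have the same
type. We thus obtain a digraph $D'$ whose underlying graph is complete
multipartite. In particular, every node of $D'$ is adjacent, in some direction,
to at least one end of every edge.

Let $R(x)$ be the set of nodes at distance at most~4 from $x$ in~$D'$. The
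following is a variant of the argument for 4-kings in multipartite
tournaments~\cite{PT}.

\begin{claim}\label{cl:king}
If $y$ is at distance exactly 5 from $x$, then $R(x)\subsetneq R(y)$.
\end{claim}

\begin{subproof}
Let $z\to z'$ be an edge with both ends at distance at most~3 from~$x$. Neither
end has an edge to $y$, so $y$ has an edge to one of them and reaches $z'$ in at
most two steps. Hence $y$ reaches every node at distance 1, 2, or 3 from $x$ in
at most two steps, and every node at distance~4 in at most three. Now take a
shortest path $x,x_1,\dots,x_4,y$. The node $x$ is adjacent to $x_2$ or $x_3$, and
this edge must point to~$x$. So $x\in R(y)$ as well. Finally,
$y\in R(y)\setminus R(x)$.
\end{subproof}

To find the nodes reachable from $s$, start with $x=s$. As long as there is a
node at distance exactly~5 from $x$, replace $x$ with such a node. By
Claim~\ref{cl:king}, this process terminates. At the end, $R(x)$ contains $s$,
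no edge leaves $R(x)$, and $x$ is reachable from~$s$. Hence $R(x)$ is the
required set. Only a constant number of nodes is stored at any time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix a root $r\in V$. For distinct $u,v\in V\setminus\{r\}$, let
\[
 m(u,v)=\{w:\ \sep(\{u,v\},\{r,w\})\text{ is false}\}.
\]
This is the intersection of all sides of splits that contain $u$ and $v$ but
not~$r$. Let $t$ be the lowest common ancestor of $u$ and~$v$. By
Proposition~\ref{prop:cun}, $m(u,v)=A_t$ if $t$ is prime. If $t$ is degenerate,
then $m(u,v)=A_s\cup A_{s'}$, where $s$ and $s'$ are the children of $t$ above
$u$ and~$v$. It follows that
\[
 A_t=m(u,v)\cup\{w\in V\setminus\{r,u\}: v\notin m(u,w)\}.
\]
Indeed, if $w\notin A_t$ and $w\ne r$, then $m(u,w)\supseteq A_t\ni v$. If
$w\in A_t\setminus m(u,v)$, then $t$ is degenerate and $w$ lies below a third
child, so $v\notin m(u,w)$. By Lemma~\ref{lem:sep}, we can thus list the sets
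$A_t$ for all inner nodes in logspace. Inclusion among them gives the tree, and
the quotients are read off from~$G$.
\end{proof}

\begin{corollary}\label{cor:hull}
The smallest module of a graph $H$ that contains a given non-empty set $S$ is
computable in logspace.
\end{corollary}

\begin{proof}
Add a universal vertex $x$ to~$H$. The non-empty modules of $H$ are exactly the
sides not containing $x$ of the splits of the new graph. So the required module
consists of those $y$ for which $\sep(S,\{x,y\})$ is false.
\end{proof}

\section{Linking prime circle graphs and CA matrices}\label{s:prime}

In a chord representation we assume that all ends of chords are distinct. It is
recorded as a circular word that contains each vertex twice, two vertices being
adjacent exactly when their occurrences alternate.

\begin{theorem}\label{thm:prime}
A chord representation of a prime circle graph is computable in logspace.
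\end{theorem}

Let $G$ be a prime circle graph, and fix a chord representation of it for the
analysis. Consider a vertex $x$, and set $N=N(x)$ and $H=G[N]$. The chord of $x$
divides the circle into two \emph{sides}, which we number 0 and~1 and direct
away from the same end of~$x$. Each chord in $N$ has one end on each side. This
gives two linear orders $<_0$ and $<_1$ on $N$, and two vertices of $N$ are
adjacent exactly when these orders disagree on them.

A \emph{bridge} is a connected component of $G-N[x]$. All chords of a bridge $K$
lie on the same side, which we denote by~$\sigma(K)$. Each $w\in K$ spans an
interval $I(w)$ of this side, and $y\in N$ is adjacent to $w$ exactly when it has
an end in~$I(w)$. For $P\subseteq K$, let $I(P)=\bigcup_{w\in P}I(w)$, and let
$S(P)$ be the set of vertices in $N$ with a neighbor in~$P$. If $G[P]$ is
connected, then $I(P)$ is an interval, and so $S(P)$ is an interval of the
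order~$<_{\sigma(K)}$.

As $G$ is connected, $S(K)\ne\emptyset$. Let $M(K)$ be the smallest module of $H$
containing~$S(K)$. We say that $K$ \emph{cuts} a set $U\subseteq N$ if some
vertex of $K$ has both a neighbor and a non-neighbor in~$U$. In this case $S(K)$
meets~$U$. If $K$ does not cut $U$, then $U$ is contained in $S(K)$ or disjoint
from it. Two bridges $K\ne K'$ are \emph{in conflict} if $K$ cuts $M(K')$ and
$K'$ cuts $M(K)$. This defines the \emph{conflict graph} on the set of bridges,
which is computable in logspace by Corollary~\ref{cor:hull}. It is modeled on the
conflict graph of the bridges of a cycle in planarity testing (for its use in
logspace, see~\cite{DP}), but here a conflict can also force two bridges onto the
same side.

\begin{lemma}\label{lem:connected}
Any two bridges are joined by a path in the conflict graph.
\end{lemma}

\begin{lemma}\label{lem:pair}
Given $G$, $x$, and two bridges $K$ and $K'$ in conflict, we can decide in
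logspace whether $\sigma(K)=\sigma(K')$.
\end{lemma}

The theorem follows quickly from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
For each vertex $x$, Lemma~\ref{lem:pair} gives a parity system for the bits
$\sigma(K)$, with one equation for each conflict. By Lemma~\ref{lem:connected},
it determines them up to exchanging the names of the sides. Take one solution,
and let $\alpha(x)$ be the side that it calls~1 (either side if there are no
bridges). The intersection matrix of the arcs $\alpha(x)$ is now known:
$\mu(u,x)=1$ if $u\in N(x)$, $\mu(u,x)=2$ if $u$ belongs to a bridge on
side~1, and $\mu(u,x)=0$ otherwise. We compute a representation of $\mu$ by
Theorem~\ref{thm:matrices} and replace each arc with the chord joining its
extreme points. Two such chords cross exactly when the arcs overlap, that is,
when the vertices are adjacent in~$G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
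We begin with an observation on bridges that are not in conflict.

\begin{claim}\label{cl:nested}
If $K$ cuts $M(K')$ but $K'$ does not cut $M(K)$, then $M(K)\subseteq M(K')$.
\end{claim}

\begin{subproof}
Suppose not. Then $M(K)\not\subseteq S(K')$, and since $K'$ does not cut $M(K)$,
these two sets are disjoint. Hence $M(K')\setminus M(K)$ is a module containing
$S(K')$. It is smaller than $M(K')$ because $S(K)$ meets $M(K')$, which is a
contradiction.
\end{subproof}

For a component $\calC$ of the conflict graph, let
$M(\calC)=\bigcup_{K\in\calC}M(K)$. The modules of two bridges in conflict
intersect. Therefore $M(\calC)$ is a module of $H$, and a bridge that cuts
$M(\calC)$ must cut $M(K)$ for some $K\in\calC$. Choose $\calC$ so that
$|M(\calC)|$ is minimum and, subject to this, so that some bridge of $\calC$ cuts
$M(\calC)$ if this is possible.

\begin{claim}\label{cl:uncut}
No bridge outside $\calC$ cuts $M(\calC)$.
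\end{claim}

\begin{subproof}
Suppose that a bridge $K$ from another component $\calD$ does. Then $K$ cuts
$M(K')$ for some $K'\in\calC$. Consider any $L\in\calD$ that cuts $M(K')$. As $L$
and $K'$ are not in conflict, $K'$ does not cut $M(L)$, and
$M(L)\subseteq M(K')$ by Claim~\ref{cl:nested}. Every bridge in conflict with $L$
cuts $M(L)$, and hence cuts $M(K')$ too. Starting from $K$, this argument reaches
all bridges of~$\calD$. We conclude that $M(\calD)\subseteq M(\calC)$ and that
$K'$ does not cut $M(\calD)$.

By minimality, $M(\calD)=M(\calC)$. So $K'$ does not cut $M(\calC)$. It is
therefore in conflict with no bridge, that is, $\calC=\{K'\}$. Thus no bridge of
$\calC$ cuts $M(\calC)$, while $K\in\calD$ cuts $M(\calD)$. This contradicts the
choice of~$\calC$.
\end{subproof}

Let $A$ be the union of $M(\calC)$ and all bridges in~$\calC$; note that
$|A|\ge2$. The bridges in $\calC$ have no neighbors outside~$A$. Every vertex
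outside $A$ is adjacent to all of $M(\calC)$ or to none of it. This is clear for
$x$, it holds for the vertices of $N$ because $M(\calC)$ is a module of $H$, and
it holds for the other bridges by Claim~\ref{cl:uncut}. So $(A,V\setminus A)$ is
a split. As $G$ is prime, $V\setminus A=\{x\}$, and all bridges belong
to~$\calC$.
\end{proof}

For Lemma~\ref{lem:pair} we need an auxiliary fact about modules. Let $F$ and
$F'$ be graphs on the same vertex set $U$, with adjacency functions $f$ and~$f'$.
Give each pair $yz$ the color $\gamma(y,z)=(f(y,z),f'(y,z))$. We call $F$ and $F'$
\emph{compatible} if no three vertices span three different colors. A
\emph{common module} is a module of both graphs.

\begin{lemma}\label{lem:rainbow}
Let $F$ and $F'$ be compatible, and let $T$ and $T'$ be non-empty modules of $F$
and $F'$, respectively.
\begin{enumerate}
\item If $T'\subseteq T$, there is a common module $C$ with
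$T'\subseteq C\subseteq T$.
\item If $T\cap T'=\emptyset$, there is a common module that contains one of
these two sets and is disjoint from the other.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $C$ be the smallest module of $F$ containing~$T'$. For each $y\notin C$,
all pairs $yz$ with $z\in T'$ have the same color, say~$\gamma_y$. Set
\[
 C'=\{z\in C:\gamma(y,z)=\gamma_y\text{ for all }y\notin C\},
\]
so that $T'\subseteq C'$. Let $u\in C\setminus C'$, and choose $y\notin C$ with
$\gamma(y,u)\ne\gamma_y$. For each $z\in C'$, compatibility on $\{y,u,z\}$ gives
$\gamma(u,z)\in\{\gamma(y,u),\gamma_y\}$. These two colors have the same first
coordinate because $C$ is a module of~$F$. Hence $f(u,z)$ does not depend on
$z\in C'$. It follows that $C'$ is a module of $F$, and so $C'=C$. This means
that $C$ is a common module.

\smallskip
2. If $yz$ and $yz'$ are edges of $F$ and $zz'$ is not, then compatibility
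forces $\gamma(y,z)=\gamma(y,z')$. Hence $\gamma$ is constant on each edge class
of $F$, and likewise on each edge class of~$\overline F$. Let $C$ be a part of
the Gallai partition of $F$, and let $y\notin C$. The pairs $yz$ with $z\in C$ lie
in a single edge class of $F$ or of~$\overline F$. When both graphs are connected,
this follows from Proposition~\ref{prop:gallai}. Otherwise it holds because $C$
is connected in one graph and these pairs are edges of the other. So all parts
are common modules.

We now use induction on~$|U|$. Suppose first that $T$ meets two parts. Since
$T\ne U$, this implies that $F$ or $\overline F$ is disconnected. Thus $f$ has
the same value $c$ on all pairs between different parts. Each $y\notin T$ forms
such a pair with some vertex of $T$, so $f(y,z)=c$ for all $z\in T$. Therefore
$U\setminus T$ is a module of $F$ containing $T'$, and part~1 applies.

Suppose now that $T$ lies in one part~$C$. If also $T'\subseteq C$, we apply the
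induction hypothesis to $F[C]$ and $F'[C]$. Otherwise $C\setminus T'$ is a module
of $F'$ containing $T$, and we apply part~1 with $F$ and $F'$ exchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Write $S=S(K)$ and $S'=S(K')$. Assume for a moment that $K$ and $K'$ are on the
same side. The chords of $K$ and the chords of $K'$ form two disjoint connected
subsets of the disk, so their ends cannot occur in the pattern $K,K',K,K'$.
Therefore one of the intervals $I(K)$ and $I(K')$ contains no end of a chord of
the other bridge. Consequently, $K$ does not cut $S'$ or $K'$ does not cut~$S$.

Thus, if $K$ cuts $S'$ and $K'$ cuts $S$, we answer that the sides are
different. Otherwise we may assume by symmetry that $K$ does not cut $S'$, and we
number the sides so that $\sigma(K)=0$. We compute a module $U$ of $H$ containing
$S'$ and an interval $T$ of the order $(U,<_0)$ as follows.

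\smallskip
\emph{Case 1: $S\cap S'=\emptyset$.} Set $U=N$ and $T=S$.

\smallskip
\emph{Case 2: $S'\subseteq S$.} Set $U=M(K')$. We will achieve
$S'\subseteq T\subsetneq U$. Since the bridges are in conflict, some $w_1\in K$
has both a neighbor and a non-neighbor in~$U$. List $K$ as $w_1,w_2,\dots$ so
that each set $P_i=\{w_1,\dots,w_i\}$ is connected. The sets $T_i=S(P_i)\cap U$
form an increasing chain of intervals of $(U,<_0)$ with
$\emptyset\ne T_1\ne U$. Each of them contains $S'$ or is disjoint from it, and
the last one contains~$S'$. Take the first $i$ with $S'\subseteq T_i$. If
$T_i\ne U$, set $T=T_i$. Otherwise $i>1$, and we set $T=U\setminus T_{i-1}$. This
set is also an interval. Indeed, $w_i$ crosses a chord of $P_{i-1}$ and so has an
end in $I(P_{i-1})$. Hence $I(w_i)\setminus I(P_{i-1})$ is an interval of the
side, and $T$ consists of the chords of $U$ that have an end in it.

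\smallskip
For $\varepsilon\in\{0,1\}$, consider the parity system $\Sigma_\varepsilon$ with
unknowns $\ell(y,z)$ for distinct $y,z\in U$ and the following equations, where
$y,z,z'$ are distinct vertices of~$U$:
\begin{align}
 \ell(y,z)+\ell(z,y)&=1,\label{eq:l1}\\
 \ell(y,z)+\ell(y,z')&=0&&\text{if }e(y,z)=e(y,z')\ne e(z,z'),\label{eq:l2}\\
 \ell(y,z)+\ell(y,z')&=0&&\text{if }z,z'\in T,\ y\notin T,\label{eq:l3}\\
 \ell(y,z)+\ell(y,z')&=\varepsilon\,(e(y,z)+e(y,z'))
   &&\text{if }z,z'\in S',\ y\notin S'.\label{eq:l4}
\end{align}
For $\varepsilon=\sigma(K')$, we obtain a solution by setting $\ell(y,z)=1$
exactly when $y<_0z$. Equation~\eqref{eq:l1} is obvious. If $y$ is between $z$
and $z'$ in $<_0$ and $e(y,z)=e(y,z')$, then the two orders agree on all three
pairs or disagree on all three; this gives~\eqref{eq:l2}. Equation~\eqref{eq:l3}
says that $T$ is an interval of~$<_0$. Equation~\eqref{eq:l4} says that $S'$ is
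an interval of $<_\varepsilon$, because $y<_\varepsilon z$ holds exactly when
$\ell(y,z)+\varepsilon e(y,z)=1$.

It remains to show that $\Sigma_0$ and $\Sigma_1$ are not both solvable, for then
we find $\sigma(K')$ by testing the two systems. Suppose that $\ell_0$ and
$\ell_1$ are solutions of $\Sigma_0$ and~$\Sigma_1$. By~\eqref{eq:l1}, the
functions $f=\ell_0+\ell_1$ and $f'=f+e$ are symmetric, so they define graphs $F$
and $F'$ on~$U$. By \eqref{eq:l3} and~\eqref{eq:l4}, $T$ is a module of $F$ and
$S'$ is a module of~$F'$. The two graphs are compatible. Indeed, if $e$ is
constant on the three pairs of a triple, only two colors are available for them.
Otherwise two of the pairs agree in $e$ and differ from the third, and these two
agree in $f$ by~\eqref{eq:l2}.

Since $e=f+f'$, every common module is a module of $H[U]$ and hence of~$H$. In
Case~1, Lemma~\ref{lem:rainbow}.2 therefore shows that $M(K)\cap S'=\emptyset$ or
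$M(K')\cap S=\emptyset$. This is impossible for bridges in conflict. In Case~2,
Lemma~\ref{lem:rainbow}.1 gives a module $C$ of $H$ with
$S'\subseteq C\subseteq T\subsetneq M(K')$, contrary to the definition
of~$M(K')$.
\end{proof}

\section{Canonical chord representations of circle graphs}\label{s:circle}

\begin{theorem}\label{thm:circle}
The canonical chord representation problem for the class of circle graphs is
solvable in logspace.
\end{theorem}

We use two more known results. The first is Lindell's logspace algorithm for
canonical forms of rooted trees~\cite{Lin}. It also covers trees with colored
nodes and edges, since colors can be encoded by gadgets. Comparing canonical
forms lexicographically gives a logspace-computable linear order on the
isomorphism types of such trees. The second result is the following.

\begin{proposition}[\cite{Bou,GSH}]\label{prop:unique}
The circular word representing a prime circle graph is unique up to reversal.
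\end{proposition}

As in~\cite{KKV-pca}, it suffices to compute a canonical labeling and, separately,
some representation, which we then apply to the relabeled graph. We may assume
that $G$ is connected, because the canonical words of the components can be
sorted and concatenated. We may also assume that $|V|\ge3$.

Compute $T_G$ by Theorem~\ref{thm:split}. Root it at a leaf $r$, and let $t_0$ be
the neighbor of~$r$. Every quotient $G_t$ is a circle graph, being isomorphic to
an induced subgraph of~$G$. We compute a word for it, by Theorem~\ref{thm:prime}
if $t$ is prime. For complete graphs and stars we use the words
$1\cdots k\,1\cdots k$ and $0\,1\cdots k\,0\,k\cdots1$.

\subparagraph*{Chord representation.}
Write the word for $G_t$ as $*\,P_t*Q_t$. For each node $t\ne r$ we define two
words $W_1(t)$ and $W_2(t)$. For a leaf $v$, both consist of the single
letter~$v$. For an inner node $t$, replace the first occurrence of each child $s$
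in $P_tQ_t$ with $W_1(s)$ and the second with $W_2(s)$. This turns $P_t$ into
$W_1(t)$ and $Q_t$ into~$W_2(t)$.

By induction, $W_1(t)W_2(t)$ represents $G[A_t]$, and a vertex occurs in both
$W_1(t)$ and $W_2(t)$ exactly when it belongs to~$\partial A_t$. The second
assertion follows from~\eqref{eq:front}. For the first, two vertices below the
same child $s$ occur in the same order as in $W_1(s)W_2(s)$. Two vertices below
different children $s$ and $s'$ alternate exactly when they belong to
$\partial A_s$ and $\partial A_{s'}$ and the letters $s$ and $s'$ alternate. This
agrees with~\eqref{eq:adj}.

Hence $r\,W_1(t_0)\,r\,W_2(t_0)$ represents~$G$. To output this word, note that
for $s\ne t_0$ each $W_j(s)$ is substituted exactly once. The pairs $(s,j)$ thus
form two ordered trees, rooted at $(t_0,1)$ and $(t_0,2)$, and we list their
leaves by a depth-first traversal in logspace.

\subparagraph*{Canonical labeling.}
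Let $t$ be a prime node. Reading the word for $G_t$ from either occurrence of $*$
in either direction gives four \emph{readings}. By Proposition~\ref{prop:unique},
the multiset of readings depends only on $G_t$ and~$*$. A reading numbers the
children of $t$ in the order of their first occurrence. Its \emph{pattern} is the
word obtained by replacing the children with their numbers. A child $s$ is
\emph{heavy} if $|A_s|>|A_t|/2$ and \emph{light} otherwise; at most one child is
heavy.

For each node $t\ne r$, we define a colored rooted tree $\bbT(t)$.
\begin{itemize}
\item If $t$ is a leaf, $\bbT(t)$ is a single node.
\item If $t$ is degenerate, the color of the root tells whether $G_t$ is complete
or a star. The trees $\bbT(s)$ of all children $s$ are attached to the root. If a
child is the center of the star, its edge gets a special color.
\item If $t$ is prime, the root has the color ``prime''. The tree of the heavy
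child, if there is one, is attached to the root by an edge colored ``heavy''. In
addition, the root has one child for each of the four readings. This child is
colored with the pattern of the reading and with the number that the reading
gives to the heavy child, if any. For each light child $s$, a copy of $\bbT(s)$
is attached to it by an edge colored with the number of $s$ in the reading.
\end{itemize}
The isomorphism type of $\bbT(t_0)$ depends only on that of $(G,r)$.

Although subtrees are copied, these trees are computable in logspace. A node of
$\bbT(t_0)$ is specified by a node $t$ of $T_G$, a constant number of further
bits, and the reading taken each time the path from $t_0$ to $t$ goes from a
prime node to a light child. Each such step at least halves the number of
leaves, so there are at most $\log_2|V|$ of them. Thus the nodes have names of
logarithmic length, from which their parents and colors are easily computed. The
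same holds for every~$\bbT(t)$.

We now order the children of each inner node $t$ of~$T_G$. If $t$ is degenerate,
the center of the star comes first, provided that it is a child. The other
children $s$ follow according to the isomorphism types of the trees~$\bbT(s)$. If
$t$ is prime, we use the numbering given by a reading whose subtree in $\bbT(t)$
has the least isomorphism type. Ties are broken arbitrarily.

\begin{lemma}\label{lem:canon}
Let $t$ and $t'$ be inner nodes in the rooted trees of circle graphs $G$ and $G'$,
and let $\bbT(t)\cong\bbT(t')$. Then the order-preserving map from the children
of $t$ to the children of $t'$, extended by $*\mapsto*$, is an isomorphism from
$G_t$ to~$G'_{t'}$. Moreover, $\bbT(s)\cong\bbT(s')$ for all corresponding
children $s$ and~$s'$.
\end{lemma}

\begin{proof}
For degenerate nodes this is immediate. For prime nodes, the subtrees of the two
chosen readings are isomorphic. Hence the readings have the same pattern, which
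gives the isomorphism of the quotients. They also give the same number to the
heavy child, and light children with equal numbers have isomorphic trees. The
trees of the heavy children are isomorphic because they hang from the unique
edges colored ``heavy'' at the two roots.
\end{proof}

Let $\lambda_r$ give number~1 to $r$ and number the other leaves of the ordered
tree from left to right. This labeling is computable in logspace. If
$(G,r)\cong(G',r')$, then induction based on Lemma~\ref{lem:canon} shows that the
two ordered trees coincide together with their quotients. As these determine the
graphs, $\lambda_r(G)=\lambda_{r'}(G')$. Finally, we try all $r\in V$ and take a
labeling $\lambda_r$ for which the adjacency matrix is lexicographically least.
This labeling is canonical, and Theorem~\ref{thm:circle} is proved.

\medskip
Trees are circle graphs, and tree isomorphism is hard for logspace~\cite{JKMT}.
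This gives the following.

\begin{corollary}
Circle graphs are recognizable in logspace, and their isomorphism problem is
logspace-complete.
\end{corollary}

\section{Conclusion}

Theorems~\ref{thm:CA} and~\ref{thm:circle} put the canonical representation
problem in logspace for both arcs and chords, with no restriction on the model.
The other subject of~\cite{KKV-pca} is the Star System Problem, where a graph has
to be recovered from the unlabeled family of its closed neighborhoods. It is
solved there in logspace for PCA, concave-round, and co-convex graphs. We have
not extended this result. Does it hold for all CA graphs?

Theorem~\ref{thm:split} applies to arbitrary connected graphs, and the labeling
procedure of Section~\ref{s:circle} needs only a bounded number of invariantly
defined readings at each prime node. It would be interesting to find further
graph classes that can be canonized in logspace in this way.

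\end{document}
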